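\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Reconfiguration of integer flows in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Esperet, Hendrey, Lagoutte, Marseloo, Norin and Steiner asked whether
there is a constant $k$ such that, in every 2-edge-connected graph,
any nowhere-zero $k$-flow can be turned into any other by modifying
one cycle at a time, through nowhere-zero $k$-flows only. We show that
every $k\ge 10^4$ has this property, and that polynomially many steps
suffice. For highly edge-connected graphs we find the smallest
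possible value: $k=4$ works in every 16-edge-connected graph, while no
bound on the edge-connectivity is enough for $k=3$.
\end{abstract}
\maketitle

\section{Introduction}

All graphs are finite, with loops and parallel edges allowed, and each
comes with a fixed reference orientation. A \emph{circulation} in
$G=(V,E)$ is a vector $w\in\bR^E$ whose inflow and outflow agree at
every vertex. A cycle $C$ with a direction of traversal defines a
circulation $\chi_C$, equal to $1$ on its forward edges, $-1$ on its
backward edges, and $0$ elsewhere. A \emph{nowhere-zero $k$-flow} is
an integer circulation $F$ with $1\le |F(e)|\le k-1$ for every edge
$e$. Such flows exist for a value of $k$ that does not depend on the
graph.

\begin{thm}[\cite{Sey81}]\label{thm:six}
Every 2-edge-connected graph has a nowhere-zero $6$-flow.
\end{thm}

Let $\cF(G,k)$ be the graph whose vertices are the nowhere-zero
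$k$-flows of $G$, two of them being adjacent when the edges on which
they differ form a cycle. For an abelian group $A$, the graph
$\cF(G,A)$ is defined in the same way on the nowhere-zero $A$-flows.
These graphs were introduced by Esperet, Hendrey, Lagoutte, Marseloo,
Norin and Steiner~\cite{EHL25}, who asked for the following
counterpart of Theorem~\ref{thm:six}.

\begin{prob}[\cite{EHL25}]\label{prob:main}
Is there an integer $k\ge 6$ such that $\cF(G,k)$ is connected for
every 2-edge-connected graph $G$?
\end{prob}

They showed that $\cF(G,5)$ can be disconnected, that $k=7$ works for
planar graphs, and that in general some $k$ depending on $G$ works.
They also solved the group version of the problem: $\cF(G,A)$ is
connected for every 2-edge-connected graph $G$ when $A=\bZ_2^8$ or
$|A|\ge 1.15\cdot 10^{694}$. This does not answer
Problem~\ref{prob:main}, because a step which is legal modulo $k$ may
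take an integer flow outside the interval $(-k,k)$. Cranston, Li, Su,
Wang and Xu~\cite{CLS26} then characterized the graphs for which
$\cF(G,3)$ is connected, and their conjecture on Eulerian graphs was
proved by Goel~\cite{Goe26}. Here we give a positive answer to
Problem~\ref{prob:main}.

\begin{thm}\label{thm:main}
Let $k\ge 10^4$ be an integer and let $G$ be a 2-edge-connected graph
with $m$ edges. Then $\cF(G,k)$ is connected, and its diameter is
$O(km^4)$.
\end{thm}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}. The scheme
is the one by which Esperet, de Joannis de Verclos, Le and
Thomass\'e~\cite{EJLT18} proved the additive basis conjecture for
vectors with at most two non-zero entries. One sorts the edges into
boundedly many types, finds by counting a well-connected subgraph made
of edges of suitable types, applies a flow theorem to this subgraph,
contracts it, and starts again. In our setting a contracted subgraph
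can only carry a bounded amount of additional flow, so its spare
capacity has to be restored after each round. This is done in
Lemma~\ref{lem:key}, using non-separating cycles.

Reduction modulo $k$ maps $\cF(G,k)$ onto $\cF(G,\bZ_k)$
(see~\cite{Tut54}), and sends adjacent flows to adjacent or equal
flows. For cyclic groups we thus obtain a much smaller bound than the
one in~\cite{EHL25}.

\begin{cor}\label{cor:cyclic}
For any $k\ge 10^4$ and any 2-edge-connected graph $G$, the graph
$\cF(G,\bZ_k)$ is connected.
\end{cor}

We have not optimized the constant $10^4$, and the smallest $k$ in
Problem~\ref{prob:main} remains unknown. In highly edge-connected
graphs, however, the same scheme reaches the smallest value.

\begin{thm}\label{thm:four}
For any even $k\ge 4$ and any 16-edge-connected graph $G$, the graph
$\cF(G,k)$ is connected.
\end{thm}

The proof is given in Section~\ref{sec:four}. The statement fails for
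$k=3$. Indeed, every 6-edge-connected graph has a nowhere-zero
3-flow~\cite{LTWZ13}, and if $\cF(G,3)$ is non-empty and connected,
then no two vertices of $G$ are joined by five edge-disjoint
paths~\cite{CLS26}.

The next section collects the tools on flows that we need.

\section{Circulations and modular flows in graphs}

Let $G=(V,E)$ be a graph with $m$ edges. We identify a set
$B\subseteq E$ with the graph $(V,B)$, and a circulation \emph{on $B$}
is one that vanishes outside $B$. For $x\in\bR^E$ and $v\in V$, let
$\partial x(v)$ be the outflow minus the inflow of $x$ at $v$.
Inequalities and congruences between vectors are understood
coordinatewise. A \emph{rounding} of $x$ is an integer vector $y$ with
$\partial y=\partial x$ and
$\lfloor x\rfloor\le y\le\lceil x\rceil$.

The first two facts below are the conformal decomposition of
circulations and the integrality of flow polytopes
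(see~\cite{Sch03}). The third goes back to Tutte~\cite{Tut54}; it
follows from the second by taking $w=x-My$, where $y$ is a rounding of
$x/M$.

\begin{lem}\label{lem:std}
\mbox{}
\begin{enumerate}[(i)]
\item Every integer circulation $w$ is a sum of vectors $\chi_C$ such
that $\chi_C(e)w(e)>0$ for each $e\in E(C)$.
\item If $\partial x$ is integral, then $x$ is a convex combination of
its roundings.
\item If $M>0$ is real and $\partial x\equiv 0\pmod M$, then there is
a circulation $w$ with $w\equiv x\pmod M$ and $|w|<M$.
\end{enumerate}
\end{lem}

Adding the cycles given by (i) one at a time, we obtain the following.

\begin{lem}\label{lem:segment}
Let $F$ be a nowhere-zero $k$-flow, $a$ a positive integer, and $w$ an
integer circulation. Assume that $1\le|F(e)+ja|\le k-1$ for every edge
$e$ and every integer $j$ between $0$ and $w(e)$. Then $F$ and $F+aw$
are at distance at most $\sum_e|w(e)|$ in $\cF(G,k)$.
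\end{lem}

A \emph{lift} of a $\bZ_k$-flow $f$ is an integer circulation $F$ with
$|F|<k$ and $F\equiv f\pmod k$. Lifts exist by
Lemma~\ref{lem:std}(iii). If $f(e)\ne0$, then there are two candidates
for $F(e)$, and their absolute values sum to $k$.

\begin{lem}\label{lem:lift}
Let $f$ be a nowhere-zero $\bZ_k$-flow. Any two lifts of $f$ are at
distance at most $m$ in $\cF(G,k)$. Moreover, there is a random lift
$F$ such that $\Pr[F(e)=v]=1-|v|/k$ for every edge $e$ and each of the
two candidates $v$.
\end{lem}

\begin{proof}
Two lifts differ by $kw$ for an integer circulation $w$ with
$|w|\le1$, so Lemma~\ref{lem:segment} applies with $a=k$. Now
represent $f$ by $x\in\{1,\ldots,k-1\}^E$. By
Lemma~\ref{lem:std}(ii), $x/k$ is the expectation of a random rounding
$y\in\{0,1\}^E$, and $F=x-ky$ has the required distribution.
\end{proof}

For nowhere-zero $\bZ_k$-flows $f$ and $g$, we write $f\sim g$ if
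their lifts lie in the same component of $\cF(G,k)$. By
Lemma~\ref{lem:lift} this is an equivalence relation. We denote by
$\|x\|$ the distance from a number or a residue $x$ to $k\bZ$. In a
step from $f$ to $f+a\chi_C$, with $1\le a<k$, we say that an edge $e$
of $C$ \emph{crosses zero} if $f(e)+j\chi_C(e)\equiv0\pmod k$ for some
integer $0<j<a$. Only these edges can prevent the step from being
performed on integer flows. (Steps with $a\le 2$ are also the ones
used in~\cite{Goe26}.)

\begin{lem}\label{lem:moves}
Let $f$ be a nowhere-zero $\bZ_k$-flow.
\begin{enumerate}[(i)]
\item If $w$ is an integer circulation with $|w(e)|<\|f(e)\|$ for
every edge $e$, then $f\sim f+w$.
\item Assume that $f+a\chi_C$ is nowhere-zero, where $1\le a<k$, and
that $s$ edges cross zero in this step. If $as<k$ or $a\le2$, then
$f\sim f+a\chi_C$.
\end{enumerate}
\end{lem}

\begin{proof}
Every lift $F$ satisfies $\|f(e)\|\le|F(e)|\le k-\|f(e)\|$, so (i)
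follows from Lemma~\ref{lem:segment}.

For (ii), assume first that $as<k$, which includes the case $a=1$. An
edge $e$ crossing zero has a candidate value $-j\chi_C(e)$ with
$0<j<a$, and the random lift of Lemma~\ref{lem:lift} misses this value
with probability $j/k$. Hence some lift $F$ takes these values on all
$s$ edges. Adding $a\chi_C$ to $F$ gives these edges absolute values
less than $a$, and leaves every other edge in its interval $(0,k)$ or
$(-k,0)$. So $F+a\chi_C$ is a nowhere-zero $k$-flow.

If $a=2$, let $F'$ be a lift of $f+\chi_C$, which may have zeros. The
entries of $F'-\chi_C$ and $F'+\chi_C$ have absolute value at most $k$
and are non-zero modulo $k$. These two circulations are therefore
adjacent lifts of $f$ and $f+2\chi_C$.
\end{proof}

We now describe the subgraphs that will be contracted. A graph, not
necessarily connected, is \emph{$t$-robust} if for every $j$, deleting
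any $j$ edges increases the number of components by at most $j/t$. A
connected graph is 2-robust if and only if it has two edge-disjoint
spanning trees~\cite{NW61,Tut61}. We simply say \emph{robust} for
$\tfrac54$-robust. The next standard observation plays the role that
Mader's theorem has in~\cite{EJLT18}.

\begin{lem}\label{lem:dense}
A graph with $n$ vertices, at least one edge, and at least $t(n-1)$
edges contains a connected $t$-robust subgraph with at least one edge.
\end{lem}

\begin{proof}
Take a minimal vertex set $X$ which spans at least one edge and at
least $t(|X|-1)$ edges. In a partition of $X$ into $p\ge2$ parts, each
part $Y$ spans at most $t(|Y|-1)$ edges. So at least $t(p-1)$ edges
join different parts, and $X$ induces the required subgraph.
\end{proof}

The flow theorem that we apply to robust graphs is a real-valued form
of a recent theorem of Jafari~\cite{Jaf26} on orientations with
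prescribed residues (see also Naserasr~\cite{Nas26}), which sharpens
the result of Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ13} used
in~\cite{EJLT18}. We claim no novelty for it, and include a proof of
the precise form that we need.

\begin{thm}\label{thm:avoid}
Let $H$ be a robust graph, $x\in\bR^{E(H)}$, and $M>0$. There is a
circulation $w$ in $H$ with $|w|<M$ such that each $x(e)+w(e)$ is at
distance at least $M/10$ from $M\bZ$.
\end{thm}

\begin{proof}
The bound $|w|<M$ can be enforced at the end by
Lemma~\ref{lem:std}(iii). After scaling and translating $x$, it is
enough to find a circulation $w$ such that each $x(e)+w(e)$ is within
$2/5$ of an integer. We use induction on the number of edges, and
discard isolated vertices.

Assume that some non-empty proper subset $K$ of $E(H)$ is robust. The
graph $H/K$ is robust as well. We take a solution in $H/K$, extend it
to a circulation in $H$, and then correct the values on $K$ by adding
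a circulation on $K$.

So we may assume that there is no such $K$. The cases of no edge and
of a single loop are trivial. Otherwise $H$ is connected and loopless,
say with $n$ vertices, and $\tau=(n-1)/|E(H)|\le 4/5$. By
Lemma~\ref{lem:dense}, every vertex set $X$ with $2\le|X|<n$ spans
fewer than $\tfrac54(|X|-1)$ edges. By the description of the spanning
tree polytope~\cite{Edm71}, the vector $(\tau,\ldots,\tau)$ lies in
the interior of this polytope, relative to the hyperplane of vectors
of sum $n-1$. As in~\cite{AGM17}, it follows that the convex function
\[
\theta\mapsto\log\sum_T\exp\Big(\sum_{e\in T}\theta_e\Big)
-\tau\sum_e\theta_e,
\]
where $T$ ranges over the spanning trees, attains its minimum. Set
$c_e=\exp\theta_e$ at a minimum. A random spanning tree, chosen with
probability proportional to $\prod_{e\in T}c_e$, then contains each
edge with probability $\tau$.

Equip $\bR^{E(H)}$ with the inner product
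$\langle y,y'\rangle=\sum_e y(e)y'(e)/c_e$, and let $\pi$ be the
orthogonal projection whose kernel is the space of circulations. If
$1_e$ denotes the unit vector of the edge $e$, then
$R_e=\langle\pi 1_e,\pi 1_e\rangle$ is the effective resistance of $e$
for the conductances $c$, and Kirchhoff's formula gives $c_eR_e=\tau$
(see~\cite[Chapters 2 and 4]{LP16}).

The set of vectors $\pi(x-z)$, with $z$ integral, is discrete, since
$\pi$ and $\partial$ have the same kernel. Let $r=\pi(x-z)$ be a
shortest one, and write $r=x+w-z$ where $w$ is a circulation.
Comparing $r$ with $r\pm\pi1_e$, we get
\[
2|r(e)|/c_e=2|\langle r,\pi1_e\rangle|\le R_e .
\]
Hence $|r(e)|\le\tau/2\le2/5$ for every edge $e$.
\end{proof}

\begin{cor}\label{cor:avoid}
If $H$ is robust and $x\in\bZ^{E(H)}$, then $H$ has an integer
circulation $w$ with $|w|\le9$ such that no entry of $x+w$ is
divisible by $10$.
\end{cor}

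\begin{proof}
Theorem~\ref{thm:avoid} with $M=10$ places all the entries of $x+w$ in
$[1,9]+10\bZ$. This remains true when we replace $w$ by a rounding and
then apply Lemma~\ref{lem:std}(iii) to it.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We start with a standard reduction. Let $H$ be a bridgeless graph and
let $\{e,e'\}$ be a 2-edge-cut. Every circulation satisfies
$|w(e)|=|w(e')|$. Restriction is therefore a bijection from the
circulations in $H$ to those in $H/e$ which preserves the set of
absolute values. It also preserves cycles, as these are the minimal
non-empty supports of circulations. By repeating such contractions we
reach a graph $H^\circ$ whose components are 3-edge-connected (we
count one-vertex graphs as such), and $\cF(H^\circ,k)$ is isomorphic
to $\cF(H,k)$. Each edge of $H^\circ$ represents a \emph{series class}
of edges of $H$.

Deleting a series class of size $s$ lowers the dimension of the space
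of circulations by one, so it creates $s-1$ new components. A robust
graph is bridgeless, and its series classes satisfy $s-1\le4s/5$, that
is, $s\le5$.

The following is an edge version of Tutte's theorem that peripheral
cycles generate the cycle space~\cite{Tut63}, and the proof follows
the usual one.

\begin{lem}\label{lem:tutte}
In a 3-edge-connected graph $K$, the group of integer circulations is
generated by the vectors $\chi_C$ such that $K-E(C)$ is connected.
\end{lem}

\begin{proof}
Fix a vertex $r$. For a cycle $C$, let $S(C)$ be the vertex set of the
component of $K-E(C)$ containing $r$. It suffices to show that if
$S=S(C)$ is not $V(K)$, then $\chi_C=\chi_{C_1}+\chi_{C_2}$ for two
cycles with $S(C_i)\supsetneq S$.

All the edges leaving $S$ belong to $C$. Thus $C-S$ is a disjoint
union of paths, each joined to $S$ by exactly two edges, and every
edge leaving $S$ arises in this way. A component of $K-S$ is joined to
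$S$ by at least three edges, so it contains at least two of these
paths. Let $P$ be a shortest path in $K-S$ between two different paths
of $C-S$. Then $P$ has no edge and no internal vertex on $C$. Its ends
split $C$ into two arcs, both of which pass through $S$.

Adding $P$ to each arc gives two cycles $C_1,C_2$, which can be
directed so that $\chi_C=\chi_{C_1}+\chi_{C_2}$. Since $P$ avoids $S$,
the set $S$ is still connected in $K-E(C_i)$. This graph also contains
an edge leaving $S$, taken from the other arc. Hence
$S(C_i)\supsetneq S$.
\end{proof}

Along a non-separating cycle, flow can be added a few edges at a time.
Say that a cycle $C$ is \emph{gradual} if there are circulations
$0=y_0,y_1,\ldots,y_\ell=\chi_C$ with values in $\{-1,0,1\}$, where
$\ell\le|E(C)|$, such that each $y_i-y_{i-1}$ is equal to $\chi_{C_i}$
for a cycle $C_i$ having at most five edges in common with $C$.

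\begin{lem}\label{lem:gradual}
In a robust graph $H$, the group of integer circulations is generated
by the vectors $\chi_C$ such that $C$ is gradual.
\end{lem}

\begin{proof}
Let $K$ be a component of $H^\circ$, and let
$C=v_0e_1v_1\cdots e_\ell v_\ell$, with $v_\ell=v_0$, be a cycle such
that $K-E(C)$ contains a spanning tree $T$ of $K$. Let $y_i$ send one
unit from $v_0$ to $v_i$ along $e_1,\ldots,e_i$, and back to $v_0$
along $T$. Then $y_i-y_{i-1}$ is the vector of the fundamental cycle
of $e_i$ with respect to $T$, whose only edge in $C$ is $e_i$. As
$e_i$ represents at most five edges of $H$, the cycle of $H$
corresponding to $C$ is gradual. We conclude by
Lemma~\ref{lem:tutte}.
\end{proof}

In the rest of this section $k\ge10^4$. A nowhere-zero $k$-flow $F$ is
\emph{centered} on a set $B$ of edges if $700\le|F(e)|\le k-700$ for
every $e\in B$. This property only depends on $F$ modulo $k$. Let
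\[
D=\{1,11,13,17,19,23,29,31,37,41,43,47\}.
\]
These twelve integers are coprime with $10$, and the sets
$X_a=\{a,2a,\ldots,9a\}$, for $a\in D$, are pairwise disjoint subsets
of $\{1,\ldots,423\}$.

\begin{lem}\label{lem:key}
Let $F$ be a nowhere-zero $k$-flow in a graph $G$ with $m$ edges, let
$B$ be a robust set of edges, and let $a\in D$. Assume that
\begin{equation}\label{eq:hyp}
|F(e)|\le k-700\quad\text{and}\quad|F(e)|\notin X_a
\end{equation}
for every $e\in B$. Then $F$ is at distance $O(km^3)$ in $\cF(G,k)$
from a flow which is centered on $B$.
\end{lem}

\begin{proof}
Let $a'$ be an inverse of $a$ modulo $10$. Corollary~\ref{cor:avoid},
applied in $B$ to $a'F$, gives an integer circulation $w_1$ on $B$
with $|w_1|\le9$ such that no value of $F_1=F+aw_1$ on $B$ is
divisible by $10$. By \eqref{eq:hyp} and Lemma~\ref{lem:segment},
$F_1$ is in the component of $F$. Moreover $|F_1|\le k-277$ on $B$.

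Set $Q=\lfloor k/210\rfloor$ and $M=k/Q$. Since $Q\ge47$, we have
$210\le M<215$. By Theorem~\ref{thm:avoid}, there is a circulation $z$
on $B$ with $|z|<M$ such that the values of $\rho=F_1+z$ on $B$ are at
distance at least $21$ from $M\bZ$. Let $w_2$ be a rounding of $z/10$
and let $F_2=F_1+10w_2$. We have $|10w_2|<225$, and adding multiples
of $10$ to $F_1$ creates no zero on $B$. So
Lemma~\ref{lem:segment} shows that $F_2$ is in the component of $F$.
Note that $|F_2-\rho|<10$.

For each integer circulation $u$ on $B$, choose a rounding $\Phi_u$ of
the circulation $\rho+Mu$, and let $f_u$ be the reduction of $\Phi_u$
modulo $k$. As $MQ=k$, we can make these choices so that $f_u$ only
depends on $u$ modulo $Q$. Outside $B$ we have $\Phi_u=F$. Since
$k\bZ\subseteq M\bZ$, we also have
\begin{equation}\label{eq:margin}
\|f_u(e)\|\ge21\quad\text{for every }e\in B.
\end{equation}
Thus each $f_u$ is a nowhere-zero $\bZ_k$-flow. The difference
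$F_2-\Phi_0$ is a circulation on $B$ with entries of absolute value
less than $11$. By Lemma~\ref{lem:moves}(i), the lifts of $f_0$ are in
the component of $F$.

\smallskip

We claim that $f_u\sim f_{u+\chi_C}$ for every $u$ and every cycle $C$
which is gradual in $B$. Represent the values of $f_u$ on $B$ by
integers $x(e)$ with $|x(e)|\le k/2$, and let $w_3$ be the circulation
on $B$ given by Corollary~\ref{cor:avoid} for $x$. By
\eqref{eq:margin} and Lemma~\ref{lem:moves}(i), the flow $g=f_u+w_3$
satisfies $g\sim f_u$, and $\|g(e)\|\ge12$ on $B$.

Let $y_0,\ldots,y_\ell$ be as in the definition of a gradual cycle. We
go from $g$ to $g+210\chi_C$ through the flows
\[
g+10(j\chi_C+y_i),\qquad 0\le j\le20,\quad 0\le i\le\ell,
\]
taken in lexicographic order of $(j,i)$ (the pairs $(j,\ell)$ and
$(j+1,0)$ give the same flow). On $B$, their values are represented by
integers which are not divisible by $10$ and have absolute value at
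most $k/2+219<k$. So these flows are nowhere-zero. Each step adds
$10\chi_{C_i}$ for some $i$. An edge $e$ of $B$ outside $C$ always
stays within $10$ of $g(e)$, so it never crosses zero. Hence at most
five edges cross zero in each step. As $50<k$,
Lemma~\ref{lem:moves}(ii) gives $g\sim g+210\chi_C$.

The circulation $\Phi_{u+\chi_C}-(\Phi_u+w_3+210\chi_C)$ vanishes
outside $B$, and its entries have absolute value less than
$2+(M-210)+9<16$. One more application of \eqref{eq:margin} and
Lemma~\ref{lem:moves}(i) proves the claim.

\smallskip

By Lemma~\ref{lem:gradual}, it follows that $f_u\sim f_0$ for all $u$.
Theorem~\ref{thm:avoid}, now used with modulus $k$, gives a
circulation $z'$ on $B$ such that $\|\rho(e)+z'(e)\|\ge k/10$ on $B$.
If $u$ is a rounding of $z'/M$, then for every $e\in B$,
\[
\|f_u(e)\|\ge k/10-M-1>700 .
\]
So the lifts of $f_u$ are centered on $B$.

It remains to count the steps. Each of the above uses of
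Lemmas~\ref{lem:segment} and~\ref{lem:moves} costs $O(m)$ steps,
including the change of lift. Hence each use of the claim costs
$O(m^2)$ steps. The integer circulations on $B$, taken modulo $Q$,
form a group of order at most $Q^m$ in which every element has order
dividing $Q$. Add gradual cycles one by one until they generate this
group, and let $d_1,d_2,\ldots\le Q$ be the successive indices. Any
element is a sum of at most
$\sum_i(d_i-1)\le(Q-1)\sum_i\log_Qd_i\le Qm$ generators. Thus the
claim is needed at most $Qm$ times.
\end{proof}

We can now run the contraction argument.

\medskip

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
Replacing $G$ by $G^\circ$, we may assume that $G=(V,E)$ is
3-edge-connected. We first show that every nowhere-zero $k$-flow is at
distance $O(km^4)$ from a flow which is centered on $E$, and that $E$
is robust.

We maintain a robust set $B\subseteq E$ and a flow $F$ which is
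centered on $B$, starting with $B=\emptyset$. Assume that
$R=E\setminus B$ is non-empty. The graph $G/B$, in which we keep the
loops, has edge set $R$. Let $N$ be its number of vertices. If
$N\ge2$, then its minimum degree is at least three. So in all cases
$|R|\ge\tfrac32(N-1)$.

Let $F'$ be the random lift of $F$ modulo $k$ given by
Lemma~\ref{lem:lift}, and choose $a\in D$ uniformly and independently.
For a given edge $e$, at most one of the two candidates for $F'(e)$
has absolute value greater than $k-700$, and it occurs with
probability less than $700/k$. As the sets $X_a$ are disjoint, the
probability that $e$ violates \eqref{eq:hyp} for $F'$ and $a$ is at
most
\[
\frac{700}{k}+\frac1{12}<\frac16 .
\]
Fix $F'$ and $a$ such that the set $R'$ of edges of $R$ satisfying
\eqref{eq:hyp} has size at least $\tfrac56|R|$. Then $R'$ is non-empty
and $|R'|\ge\tfrac54(N-1)$. By Lemma~\ref{lem:dense}, some non-empty
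set $K\subseteq R'$ is robust in $G/B$.

The set $B\cup K$ is robust in $G$. To see this, delete from it $j_1$
edges of $K$, and then $j_2$ edges of $B$, one at a time. The first
deletions create as many components as they do in $(B\cup K)/B$, so at
most $4j_1/5$. A later deletion can only create a component if it also
does so in the graph $B$, which happens at most $4j_2/5$ times.

The flow $F'$ is centered on $B$, so the edges of $B$ satisfy
\eqref{eq:hyp} as well. Lemma~\ref{lem:key} now leads from $F'$ to a
flow which is centered on $B\cup K$, and we replace $B$ by $B\cup K$.
After at most $m$ rounds we have $B=E$, as announced.

Finally, let $F$ and $F'$ be two flows which are centered on $E$. By
Corollary~\ref{cor:avoid}, there is an integer circulation $w$ with
$|w|\le9$ such that no value of $F+w$ is divisible by $10$. By
Lemma~\ref{lem:std}(iii), there is an integer circulation $w'$ with
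$|w'|\le9$ and $F'+w'\equiv F+w\pmod{10}$. Lemma~\ref{lem:segment}
with $a=1$ connects $F$ to $F+w$, and $F'$ to $F'+w'$. The same lemma
with $a=10$ connects $F+w$ to $F'+w'$, since every intermediate value
is non-zero modulo $10$ and lies between two elements of $(-k,k)$.
This takes $O(km)$ further steps.\hfill$\Box$

\section{Proof of Theorem~\ref{thm:four}}\label{sec:four}

Let $k\ge4$ be even, so that the elements of $\bZ_k$ have a
well-defined parity. All flows in this section are nowhere-zero
$\bZ_k$-flows. We only add $\pm\chi_C$ or $\pm2\chi_C$ to them, which
by Lemma~\ref{lem:moves}(ii) preserves the equivalence class as long
as no zero is created. A set of edges is \emph{Eulerian} if every
vertex has even degree in it.

\begin{lem}\label{lem:parity}
Let $f$ be a flow which is odd on a forest $T$, and let $Z$ be an
Eulerian set disjoint from $T$. Assume that each edge of $Z$ on which
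$f$ is odd has its ends in the same component of $T$. Then there is a
flow $f'\sim f$ whose parity differs from that of $f$ exactly on $Z$.
\end{lem}

\begin{proof}
Partition $Z$ into cycles $C_1,\ldots,C_r$ and let
$y=\sum_i\chi_{C_i}$. An edge $e\in Z$ with $f(e)=-y(e)$ is odd, so it
has a fundamental cycle with respect to $T$. All the edges of this
cycle are odd, and we can add $\pm2$ along it so that $f(e)$ becomes
$y(e)$. This changes no parity and no other value outside $T$. Once
all such edges have been treated, we add
$\chi_{C_1},\ldots,\chi_{C_r}$ in turn. No zero is created, because
$2\ne0$ in $\bZ_k$.
\end{proof}

We apply the contraction argument to two flows at once, the type of an
edge being its pair of parities.

\medskip

\noindent\emph{Proof of Theorem~\ref{thm:four}.}
By Lemma~\ref{lem:lift}, it is enough to prove that $f\sim g$ for any
two flows $f$ and $g$. We may replace each of them by an equivalent
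flow. Choose these replacements, together with two edge-disjoint
forests $T$ and $T'$ defining the same partition of $V$ into
components, so that $f$ and $g$ are both odd on $T$, and $|T|$ is
maximum.

Suppose that $T$ has $N\ge2$ components. At least $8N$ edges of $G$
join different components, so at least $2N$ of them have the same
type. By Lemma~\ref{lem:dense} with $t=2$, these edges contain two
disjoint non-empty sets $S$ and $S'$ which form spanning trees of the
same subgraph of $G/T$. Then $T\cup S$ and $T'\cup S'$ are
edge-disjoint forests defining the same partition of $V$.

The parity of $f$ is constant on $S\cup S'$. If it is even, let $Z$ be
the sum modulo $2$ of the fundamental cycles of the edges of $S$ with
respect to $T'\cup S'$. This set is Eulerian, and
$S\subseteq Z\subseteq S\cup S'\cup T'$. Its odd edges lie in $T'$, so
Lemma~\ref{lem:parity} applies. In both cases, $f$ is equivalent to a
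flow which is odd on $T\cup S$. The same holds for $g$, and this
contradicts the choice of $T$.

Hence $T$ is a spanning tree of $G$. The edges on which $f$ and $g$
have different parities form an Eulerian set disjoint from $T$, so by
Lemma~\ref{lem:parity} we may assume that there are none. For each
edge $e\notin T$, view $f(e)$ and $g(e)$ as elements of
$\{1,\ldots,k-1\}$, and move $f(e)$ monotonically to $g(e)$ by adding
$\pm2$ repeatedly along the fundamental cycle of $e$. The edges of $T$
remain odd, so no zero appears. At the end $f-g$ vanishes outside the
tree $T$, and therefore $f=g$.\hfill$\Box$

\end{document}
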